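\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.1cm,right=2.1cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theor}{Theorem}[section]
\newtheorem{proposition}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corollary}[theor]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Magnetic NLS with exponential critical growth at high energy]
{Energy quantization and infinitely many solutions for a planar magnetic
nonlinear Schr\"odinger equation with exponential critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
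\subjclass[2020]{35B33, 35B44, 35J20, 35Q55}
\keywords{Magnetic field, Trudinger--Moser growth, Energy quantization,
Sign-changing solutions, Infinitely many solutions.}

\begin{document}

\begin{abstract}
We consider the equation
\[
\Big(\frac{\varepsilon}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u
\]
in $\R^2$ or in a bounded planar domain, with $f$ of exponential critical growth and
with no smallness condition on the energy. We prove that the energy lost at a point by
a bounded sequence of complex-valued solutions is an integer multiple of the
Trudinger--Moser threshold. For $A=0$ this removes the positivity assumption from
Druet's quantization theorem. Under a condition of Adimurthi--Yadava type on the lower
order part of $f$, we show that no such loss occurs at any energy level. We deduce that
for every $\varepsilon>0$ there are infinitely many solutions, in every smooth bounded
domain and, for a class of trapping potentials, in $\R^2$. No symmetry is assumed.
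\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Standing waves of a charged field in an electric potential $V$ and a magnetic potential
$A$ are described by
\begin{equation}\label{eq:main}
\Big(\frac{\varepsilon}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Throughout the paper, $\Omega$ is either $\R^2$ or a smooth bounded domain of $\R^2$,
$A\in C^1(\overline\Omega,\R^2)$ and $V\in C(\overline\Omega,\R)$. The function $f(t)$
grows like $e^{4\pi t}$, the critical rate in the Trudinger--Moser inequality. Dividing
by $\varepsilon^2$ and renaming the potentials, we can write \eqref{eq:main} as
\begin{equation}\label{eq:lambda}
\Big(\frac1i\nabla-A(x)\Big)^2u+V(x)u=\lambda f(|u|^2)u\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}

The variational study of magnetic equations goes back to Esteban and Lions \cite{EL}.
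For exponential critical growth, solutions were found by Barile and Figueiredo \cite{BF}
and, for small $\varepsilon$, by d'Avenia and Ji \cite{dAJ}. Recently d'Avenia, Ji and Li
\cite{dAJL} obtained $2^m-1$ solutions for a potential with $m$ wells and small
$\varepsilon$. As in the non-magnetic theory \cite{Ad,dFMR}, these arguments work below
the threshold $|\nabla|u||_2^2=1$. In \cite{dAJL}, for instance, the lower bound imposed
on $f$ grows with $m$, so that all the peaks together stay below it. Our aim is to
understand what happens above this threshold.

Palais--Smale sequences behave badly there, and their loss of energy is not quantized
\cite{AP,CT}. Sequences of \emph{positive solutions} with $A=0$ are much more rigid.
After the work of Adimurthi and Struwe \cite{AS}, Druet \cite{Dr} proved that they lose
an integer multiple of the threshold; see also \cite{LRS,DT}. These proofs use the sign
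of the solutions, which has no counterpart when $A\ne0$. For sign-changing solutions the
blow-up was analysed in the radial case by Grossi and Naimen \cite{GN} and by Naimen
\cite{Na}. The constructions in \cite{GMNP,MTV} show that without positivity one must
expect bubbles on top of a nontrivial weak limit, and clusters of bubbles.

Multiplicity at high energy is tied to the same issue. Take $A=0$ and the model
nonlinearity $ue^{u^2+|u|^\beta}$. For $1<\beta<2$, Adimurthi and Yadava \cite{AY1}
found a sign-changing solution in general domains and infinitely many radial solutions in
a disc. For $\beta\le1$ they proved in \cite{AY2} that small discs carry no radial
sign-changing solution. Radial bound states in $\R^2$ are studied in \cite{Ma}. For the
Brezis--Nirenberg problem in dimension at least $7$, Devillanova and Solimini \cite{DS}
obtained infinitely many solutions in every smooth bounded domain. To our knowledge,
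neither a planar version of their theorem nor a quantization theorem for general
sign-changing solutions was available, even for $A=0$.

We prove both. With $F(t):=\int_0^tf(s)\,ds$, our assumptions are:
\begin{enumerate}[label=($f_\arabic*$),ref=$f_\arabic*$]
\item\label{f1} $f\in C^1([0,+\infty),\R)$, $f\geq0$, and $f(t)>0$ for large $t$;
\item\label{f2} $f'(t)/f(t)\to4\pi$ as $t\to+\infty$.
\end{enumerate}
We write $\nabla_A:=\nabla/i-A$. A solution is a function in
$H^1_\loc(\overline\Omega,\C)$ with zero trace which satisfies the equation in the sense
of distributions. Our first result is the following.

\begin{theor}\label{th:quant}
Assume \eqref{f1} and \eqref{f2}. Let $u_n$ solve \eqref{eq:lambda} with parameter
$\lambda_n>0$, where $\lambda_n\to\lambda\in[0,+\infty)$, and let $\{u_n\}$ be bounded in
$H^1_\loc(\overline\Omega)$. Then a subsequence converges weakly to a solution $u$ of
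\eqref{eq:lambda}, and locally uniformly outside a locally finite set
$Z\subset\overline\Omega$. Moreover,
\[
|\nabla_Au_n|^2dx\rightharpoonup|\nabla_Au|^2dx+\sum_{z\in Z}k_z\delta_z
\]
as Radon measures on $\overline\Omega$, where every $k_z$ is a positive integer.
\end{theor}

Taking $A=0$, $V=0$, $f(t)=e^{4\pi t}$ and rescaling $u$, we obtain in particular

\begin{corollary}
Let $\Omega$ be bounded, let $\{\lambda_n\}\subset(0,+\infty)$ be bounded, and let
$u_n\rightharpoonup u$ in $H^1_0(\Omega)$ be solutions of
$-\Delta u_n=\lambda_nu_ne^{u_n^2}$, of arbitrary sign. Then, along a subsequence,
$|\nabla u_n|_2^2\to|\nabla u|_2^2+4\pi k$ for some integer $k\geq0$.
\end{corollary}

To exclude concentration altogether we assume in addition
\begin{enumerate}[label=($f_\arabic*$),ref=$f_\arabic*$,start=3]
\item\label{f3} $\dfrac{F(t)\log F(t)-tf(t)}{\sqrt t\,f(t)}\to+\infty$ as $t\to+\infty$.
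\end{enumerate}
If $f(t)=t^a\exp(4\pi t+t^{\beta/2})$ for large $t$, with $a\in\R$ and $0\le\beta<2$,
then \eqref{f3} holds exactly when $\beta>1$. This is the borderline found in
\cite{AY1,AY2}.

\begin{theor}\label{th:comp}
Assume \eqref{f1}--\eqref{f3} and fix $\lambda>0$. Every set of solutions of
\eqref{eq:lambda} which is bounded in $H^1_\loc(\overline\Omega)$ is bounded in
$L^\infty_\loc(\overline\Omega)$ and relatively compact in $H^1_\loc(\overline\Omega)$.
\end{theor}

When $\Omega=\R^2$, our existence result requires two conditions at infinity:
\begin{enumerate}
\item[$(V)$] $V(x)\to+\infty$ as $|x|\to+\infty$, and there are $M,\delta>0$ such that,
for large $|x|$, $V$ is of class $C^1$ and
\[
V(x)\le|x|^M,\qquad|\nabla V(x)|\ge|x|^{-M},\qquad x\cdot\nabla V(x)\ge\delta|x||\nabla V(x)|;
\]
\item[$(A)$] $\curl A$ is constant outside a compact set.
\end{enumerate}
They allow, for example, an anisotropic harmonic trap with arbitrary wells and an
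arbitrary magnetic field in a bounded region.

\begin{theor}\label{th:mult}
Assume \eqref{f1}--\eqref{f3}. Suppose that $\Omega$ is bounded, or that $\Omega=\R^2$
and $(V)$, $(A)$ hold. Then for every $\varepsilon>0$ problem \eqref{eq:main} has a
sequence of finite energy solutions $u_j$ such that
\[
\int_\Omega\Big(\Big|\Big(\frac\varepsilon i\nabla-A\Big)u_j\Big|^2+V|u_j|^2-F(|u_j|^2)\Big)dx\to+\infty .
\]
If $A=0$, the solutions can be taken real-valued.
\end{theor}

Condition \eqref{f3} excludes $f(t)\sim t^ae^{4\pi t}$, and it is incompatible with the
bound $f'(t)\le e^{4\pi t}-1$ assumed in \cite{dAJL}. Such nonlinearities are covered by
Theorem \ref{th:quant} as soon as they satisfy \eqref{f2}, but we do not know whether
Theorem \ref{th:mult} holds for them.

All three theorems come from one identity, \eqref{eq:logpoh} below. We obtain it by
varying the solution along a superposition of vector fields of the form
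$x\log(1/|x|)$, adapted to the points where the energy accumulates. A single such field
generates the maps $r\mapsto r^a$, whose role for radial functions in the
Trudinger--Moser inequality is well known; see \cite{AOT}. Superpositions of these fields
appear in the work of Bonk, Heinonen and Saksman \cite{BHS} on quasiconformal flows. The
identity holds on a disc containing an arbitrary configuration of bubbles, and it needs
only an upper bound for $|u|$, of the kind used in \cite{LS,Dr}. This is why neither a
sign nor a classification of the bubbles is required. To pass from compactness to
multiplicity we approximate by subcritical problems, following the strategy of
\cite{DS}.

The paper is divided as follows. Section \ref{s2} introduces the modified problem and
the basic local estimates. The identity is proved in Section \ref{s3}. Sections
\ref{s4}, \ref{s5} and \ref{s6} contain the proofs of the three theorems.

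\subsection*{Notation}
\begin{itemize}
\item $C,c,C_0,C_1,\dots$ are positive constants; $C$ and $c$ may change at each occurrence.
\item $B_r(a)$ is the open disc with centre $a$ and radius $r$, and $D:=B_1(0)$. If
$B=B_\rho(a)$, then $tB:=B_{t\rho}(a)$.
\item $|\cdot|_p$ is the norm of $L^p$, and $\log_+t:=\max\{\log t,0\}$.
\end{itemize}

\section{Preliminaries and the modified problem}\label{s2}

We use the Trudinger--Moser inequality in the following form. If $U$ is a disc, then
$e^{\alpha|w|^2}\in L^1(U)$ for all $w\in H^1(U)$ and $\alpha>0$, and
$\int_Ue^{\alpha|w|^2}\le C$ whenever $\alpha\|w\|^2_{H^1(U)}$ is small enough. In
particular, all the solutions considered below are in $W^{2,2}_\loc$, hence continuous.

Set $G(s):=F(s^2)/2$. By \eqref{f2} and de l'H\^opital's rule,
\begin{equation}\label{eq:G}
G'(s)/G(s)=(8\pi+o(1))s,\qquad\log G(s)=(4\pi+o(1))s^2\qquad\text{as }s\to+\infty .
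\end{equation}
Fix $s_0\ge1$ such that $G(s_0)\ge1$ and $4\pi s\le G'(s)/G(s)\le16\pi s$ for $s\ge s_0$.
Fix a nonincreasing $C^1$ function $\theta$ with $\theta=1$ on $[0,1]$ and
$\theta(s)=2/s$ for $s\ge3$. For $s_0\le\nu<\infty$ define $G_\nu\in C^2([0,+\infty))$ by
\[
G_\nu=G\ \text{ on }[0,\nu],\qquad
\frac{G_\nu'(s)}{G_\nu(s)}=\theta\Big(\frac s\nu\Big)\frac{G'(s)}{G(s)}\ \text{ for }s\ge\nu ,
\]
and let $G_\infty:=G$. With constants independent of $\nu\in[s_0,\infty]$, we have:
\begin{enumerate}[label=($g_\arabic*$),ref=$g_\arabic*$]
\item\label{g1} $G_{s_0}\le G_\nu\le G$, $\ 0\le G_\nu'\le G'$, and $G(s)+G'(s)\le Ce^{5\pi s^2}$;
\item\label{g2} $c\min\{s,\nu\}\le G_\nu'(s)/G_\nu(s)\le C\min\{s,\nu\}$ for $s\ge s_0$;
\item\label{g3} if \eqref{f3} holds, then $2G_\nu(s)\log G_\nu(s)\ge(s+\omega(s))G_\nu'(s)$
for $s\ge s_0$, where $\omega(s)\to+\infty$ and $\omega$ does not depend on $\nu$.
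\end{enumerate}
For \eqref{g3}, take $\omega(s):=2G(s)\log G(s)/G'(s)-s$ and note that
$\log G_\nu(s)\ge\theta(s/\nu)\log G(s)$, since $\theta$ is nonincreasing. The
\emph{modified problem} is
\begin{equation}\label{eq:mod}
\Big(\frac1i\nabla-A\Big)^2u+Vu=\lambda G_\nu'(|u|)\frac u{|u|}\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
It is subcritical for $\nu<\infty$, and it coincides with \eqref{eq:lambda} when $|u|\le\nu$.

The analysis is local. We call a sequence $\{u_n\}\subset H^1(D,\C)$ \emph{admissible}
if there are numbers $\lambda_n\in(0,1]$, $\nu_n\in[s_0,\infty]$ and functions $K_n$,
$R_n$ such that, setting
\[
\sigma_n:=K_nG_{\nu_n}'(|u_n|)\frac{u_n}{|u_n|},\qquad
E_n:=\overline{\sigma_n}\,u_n=|\sigma_n||u_n|,\qquad W_n:=K_nG_{\nu_n}(|u_n|),
\]
we have $-\Delta u_n=\sigma_n+R_n$ in $D$ and
\begin{equation}\label{eq:adm}
c\lambda_n\le K_n\le C\lambda_n,\qquad|\nabla K_n|\le C\lambda_n,\qquad
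\|u_n\|_{H^1(D)}+\|R_n\|_{L^2(D)}+\int_DE_n\le C .
\end{equation}

\begin{lemma}\label{l:chart}
Let $\{v_n\}$ be bounded in $H^1_\loc(\overline\Omega)$ and solve \eqref{eq:mod} with
parameters $\lambda_n,\nu_n$, where $\{\lambda_n\}$ is bounded. Let
$x_0\in\overline\Omega$. There is a conformal chart $\Phi$ with $\Phi(0)=x_0$ such that
$u_n:=v_n\circ\Phi$ is admissible with parameters $\lambda_n/\sup_k\lambda_k$ and $\nu_n$.
If $x_0\in\partial\Omega$, then $\Phi$ is defined on the upper half of $D$, and $u_n$ is
extended as an odd function of the second coordinate.
\end{lemma}

\begin{proof}
The lower order terms $2iA\cdot\nabla v_n+(i\dive A+|A|^2+V)v_n$ are bounded in
$L^2_\loc(\overline\Omega)$. Testing the equation with $\chi^2v_n$, where
$\chi\in C_c^\infty(\R^2)$, shows that $\lambda_nG'_{\nu_n}(|v_n|)|v_n|$ is bounded in
$L^1_\loc(\overline\Omega)$. If $x_0\in\Omega$, we take $\Phi(x)=x_0+rx$ with $r$ small.
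If $x_0\in\partial\Omega$, the Kellogg--Warschawski theorem provides a conformal
diffeomorphism of the closed half-disc onto a neighbourhood of $x_0$ in
$\overline\Omega$, smooth up to the boundary, which sends the diameter into
$\partial\Omega$. In both cases $K_n=\lambda_n|\Phi'|^2$. The even extension of $K_n$ is
Lipschitz and the nonlinearity is odd, so the equation is preserved by the reflection.
\end{proof}

In the rest of this section and in the next one we fix an admissible sequence and drop
the index $n$. Constants depend only on $f$ and on the bounds in \eqref{eq:adm}. We
extend $\sigma$ by zero outside $D$. Since $|\sigma|+W\le C(E+1)$, both $\sigma$ and $W$
are bounded in $L^1(D)$. By interior regularity,
\begin{equation}\label{eq:green}
u(x)=h(x)+\frac1{2\pi}\int_D\log\frac1{|x-y|}\,\sigma(y)\,dy,\qquad
\|h\|_{W^{2,2}(B_{1/2}(0))}+\|h\|_{C^{0,1/2}(B_{1/2}(0))}\le C .
\end{equation}
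For $0<r\le2$ we put
\[
\ell(r):=1+\frac1{4\pi}\log\frac4{\lambda r^2}\ge1,\qquad\text{so that}\qquad
\lambda r^2=4e^{4\pi}e^{-4\pi\ell(r)} .
\]
To a disc $B=B_\rho(a)$ with $|a|\le1/4$ and $\rho\le1/20$ we attach the quantities
\begin{gather*}
q:=\int_B\sigma,\qquad Q:=\int_B|\sigma|,\qquad
T:=\rho\int_{D\setminus\frac14B}\frac{|\sigma(y)|}{|y-a|}\,dy,\\
b:=h(a)+\frac1{2\pi}\int_D\log\frac1{\max\{|y-a|,\rho\}}\,\sigma(y)\,dy .
\end{gather*}
Thus $q\in\C$ is the charge inside $B$, and $b\in\C$ is essentially the mean of $u$ on
$\partial B$. Writing $Q(r):=\int_{B_r(a)}|\sigma|$, Fubini's theorem gives
\begin{equation}\label{eq:fub}
T\le\rho\int_{\rho/4}^\infty Q(r)\frac{dr}{r^2},\qquad
|b|\le C+\int_\rho^2Q(r)\frac{dr}r,\qquad|u(a)|\le C+\int_0^2Q(r)\frac{dr}r .
\end{equation}

\begin{lemma}\label{l:basic}
We have $Q+T\le C\ell(\rho)^{-1/2}$, $\ |b|^2\le C\log(1/\rho)\le C\ell(\rho)$, and
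$\int_{B_{1/2}(0)}|\sigma||\nabla h|\le C$.
\end{lemma}

\begin{proof}
By \eqref{g1}, for $0<r\le2$,
\begin{equation}\label{eq:low}
r^2(|\sigma|+W)\le Ce^{-3\pi\ell(r)/2}\qquad\text{on }\{|u|^2\le\ell(r)/2\}.
\end{equation}
On the complement of this set, $|\sigma|\le2E\ell(r)^{-1/2}$. Hence
$Q(r)\le C\ell(r)^{-1/2}$. The first two claims now follow from \eqref{eq:fub}, because
$\ell(\rho)\le\ell(r)(1+\log_+(r/\rho))$ and $\ell(r)\ge1+\frac1{2\pi}\log(2/r)$.

Next, $\nabla h$ is bounded in $H^1(B_{1/2}(0))$, so $e^{2\alpha|\nabla h|^2}$ is bounded
in $L^1(B_{1/2}(0))$ for some $\alpha>0$. Distinguishing whether or not
$\alpha|\nabla h|^2\le\log(1+|\sigma|)$, we get
\[
|\sigma||\nabla h|\le C|\sigma|\sqrt{\log(1+|\sigma|)}+|\nabla h|e^{\alpha|\nabla h|^2}
\le C(|\sigma|+E)+Ce^{2\alpha|\nabla h|^2}.\qedhere
\]
\end{proof}

We now bound $u$ where the energy is small. Let
\[
\langle u\rangle:=\max\{|u|,s_0\},\qquad
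P:=\lambda\min\{\langle u\rangle,\nu\}^2\,G_\nu(\langle u\rangle).
\]
By \eqref{g2},
\begin{equation}\label{eq:sigmaP}
|\sigma|\le C\lambda\min\{\langle u\rangle,\nu\}G_\nu(\langle u\rangle)
=\frac{CP}{\min\{\langle u\rangle,\nu\}},
\end{equation}
and $E\le CP$ if $\nu=\infty$.

\begin{lemma}\label{l:eps}
There are $\delta_0\in(0,1)$ and $\Lambda>0$ such that $r^2P(x)\le\Lambda$ whenever
$B_r(x)\subset B_{1/2}(0)$ and $\int_{B_r(x)}E\le\delta_0$.
\end{lemma}

\begin{proof}
Suppose that $r^2P(x)>\Lambda$, with $\Lambda\ge4$ large. Let $y$ maximize
$(r-|y-x|)^2P(y)$ on $\overline{B_r(x)}$, and put $s:=P(y)^{-1/2}$. Then
$B_s(y)\subset B_r(x)$ and $P\le4P(y)$ in $B_s(y)$. Let $m:=|u(y)|$ and
$\gamma:=\min\{m,\nu\}$. Since $P(y)\ge\Lambda$ and $\lambda\le1$, the number $m$ is large
with $\Lambda$, uniformly in $\nu$.

We have $s^2|\sigma|\le C/\gamma$ in $B_s(y)$. This follows from the first expression in
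\eqref{eq:sigmaP} where $|u|\le m$, and from the second one where $|u|\ge m$. By
\eqref{eq:green}, $u(y)$ differs from the mean of $u$ on $B_s(y)$ by at most
$C/\gamma+Cs^{1/2}$. By the inequalities of Jensen and Trudinger--Moser, this mean is at
most $C\sqrt{\log(2/s)}$ in modulus. Thus $\gamma\le m\le C\sqrt{\log(2/s)}$, and
$s^{1/2}\le C/\gamma$. Consequently the mean of $|u|$ on $B_s(y)$ is at least
$m-C_1/\gamma$, with $C_1$ independent of $\Lambda$.

Put $m':=m-2C_1/\gamma$. For $\Lambda$ large, $m'\ge m/2\ge s_0$. By \eqref{g2},
$G_\nu(m')\ge cG_\nu(m)$ and $G_\nu(t)\ge c\gamma(t-m')G_\nu(m')$ for $t\ge m'$. Therefore
\[
\int_{B_r(x)}E\ge cP(y)\,\gamma\int_{B_s(y)}(|u|-m')_+\ge c\pi C_1 .
\]
Any $\delta_0\in(0,1)$ smaller than the last constant has the required property.
\end{proof}

We say that $B=B_\rho(a)$, with $|a|\le1/4$ and $\rho\le1/20$, is \emph{good} if
$\int_{3B\setminus\frac1{16}B}E\le\delta_0$. No smallness is required in $\frac1{16}B$.

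\begin{lemma}\label{l:good}
Let $B=B_\rho(a)$ be good. There is a set $S\subset\frac18B$, containing $a$ and with at
most $C$ elements, such that $d:=\dist(\cdot,S)$ satisfies
\begin{equation}\label{eq:point}
d^2P\le C\quad\text{in }2B .
\end{equation}
Moreover, set
\[
\eta:=Q+T+\rho^{1/2}+\sup_{2B}d^2|\sigma|,\qquad
v(x):=\frac1{2\pi}\int_B\log\frac\rho{|x-y|}\,\sigma(y)\,dy .
\]
Then
\begin{equation}\label{eq:rep}
u=b+v+O(\eta)\ \text{ in }B,\qquad u=b+O(\eta)\ \text{ in }\overline B\setminus\tfrac14B .
\end{equation}
Finally, $\eta\le C$, and $\eta\le C(\ell(\rho)^{-1/2}+\rho^{1/2})$ if $\nu=\infty$.
\end{lemma}

\begin{proof}
For $x\in2B$ let $r(x)$ be the largest $r\le\rho/16$ with $\int_{B_r(x)}E\le\delta_0$.
Since $B$ is good, the set $Y:=\{r(x)<\rho/16\}$ lies in $\frac18B$. For $x\in Y$, the
disc $B_{r(x)}(x)$ has energy exactly $\delta_0$. We select such discs one at a time. At
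each step, among the discs disjoint from those already selected, we take one whose radius
is at most twice the infimum of their radii. The process stops after at most $C/\delta_0$
steps. Let $S$ consist of $a$ and the selected centres.

If $x\in Y$, the first selected disc meeting $B_{r(x)}(x)$ has radius at most $2r(x)$, so
$d(x)\le3r(x)$. If $x\in2B\setminus Y$, then $d(x)\le2\rho=32r(x)$. Hence Lemma
\ref{l:eps} gives \eqref{eq:point}.

For $x\in\overline B$,
\[
u(x)-b-v(x)=h(x)-h(a)+\frac1{2\pi}\int_{D\setminus B}\log\frac{|a-y|}{|x-y|}\,\sigma(y)\,dy .
\]
Outside $2B$ the logarithm is $O(\rho/|y-a|)$, while $|\sigma|\le C\eta\rho^{-2}$ in
$2B\setminus B$. This proves the first formula in \eqref{eq:rep}. If also
$x\notin\frac14B$, then $|\sigma|\le C\eta\rho^{-2}$ in $B_{\rho/16}(x)$, and the kernel
of $v$ is bounded in the rest of $B$. Thus $|v(x)|\le C\eta$. The bounds on $\eta$ follow
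from Lemma \ref{l:basic}, \eqref{eq:sigmaP} and \eqref{eq:point}; for $\nu=\infty$ we use
\eqref{eq:low} on the set $\{|u|^2\le\ell(\rho)/2\}$.
\end{proof}

\section{A logarithmic Pohozaev identity}\label{s3}

Let $B=B_\rho(a)$ be a good disc, and let $S$, $d$, $\eta$, $v$ be as in Lemma
\ref{l:good}. For a vector field $X$ we write
\[
\kappa_X(x,y):=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
We first construct a field for which $\kappa_X$ reproduces the logarithmic kernel down to
the scale $d$.

\begin{lemma}\label{l:field}
There is a continuous field $X\in H^1(\R^2,\R^2)$, vanishing outside $\frac12B$, such that
$|X|\le C\rho$ and, for a.e.\ $x,y\in B$,
\[
\dive X(x)=2\log\frac\rho{d(x)}+O(1),\qquad
\kappa_X(x,y)=\log\frac\rho{\max\{|x-y|,d(x)\}}+O(1).
\]
\end{lemma}

\begin{proof}
Write $S=\{x_1,\dots,x_k\}$ with $x_1=a$, and let $S_i:=\{x_1,\dots,x_i\}$. Put
$r_1:=\rho/2$ and $r_i:=\dist(x_i,S_{i-1})\le\rho/8$ for $i\ge2$. Define
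\[
X(x):=\sum_{i=1}^k(x-x_i)\log_+\frac{r_i}{|x-x_i|}.
\]
The statements on regularity, support and size are clear.

Consider a single field $Y(x)=x\psi(|x|)$ with $\psi(t)=\log_+(r/t)$. Then
$\dive Y=2\psi(|x|)+O(1)$. If $0<|y|\le|x|$, then
\[
|Y(x)-Y(y)-(x-y)\psi(|x|)|\le|y|\log\frac{|x|}{|y|}\le|x-y| .
\]
The ratio of $\max\{|x|,|y|\}$ to $\max\{|x|,|x-y|\}$ always lies in $[1/2,2]$. Hence, for
all $x\neq y$,
\[
\kappa_Y(x,y)=\psi(\max\{|x|,|x-y|\})+O(1).
\]
It therefore suffices to show that, for $x\in B\setminus S$ and $0\le s\le2\rho$,
\begin{equation}\label{eq:tele}
\sum_{i=1}^k\log_+\frac{r_i}{t_i}=\log\frac\rho{\max\{s,d(x)\}}+O(k),
\qquad t_i:=\max\{s,|x-x_i|\}.
\end{equation}
Let $d_i:=\max\{s,\dist(x,S_i)\}$. For $i\ge2$ we have $d_i=\min\{d_{i-1},t_i\}$ and
$|d_{i-1}-r_i|\le t_i$. Since $\log_+$ is $1$-Lipschitz,
\[
\log_+\frac{r_i}{t_i}=\log_+\frac{d_{i-1}}{t_i}+O(1)=\log\frac{d_{i-1}}{d_i}+O(1).
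\]
The term with $i=1$ equals $\log(\rho/d_1)+O(1)$. Summing, we obtain \eqref{eq:tele}.
\end{proof}

\begin{proposition}\label{p:poh}
For every good disc $B=B_\rho(a)$,
\begin{align}
8\pi\int_BW&=|q|^2+O\Big(QT+\int_{B\setminus\frac14B}W+\rho\Big),\label{eq:poh}\\
\int_BE&=\overline q\,b+4\int_BW\log\frac\rho d+O\Big(Q\eta+\int_BW+\rho\Big).\label{eq:logpoh}
\end{align}
The second formula is an identity between complex numbers.
\end{proposition}

\begin{proof}
Let $X$ be a continuous $H^1$ field which vanishes outside $\frac12B$ and satisfies
$|X|\le C\rho$. Since $\nabla W=\Re(\overline\sigma\,\nabla u)+W\nabla K/K$,
\[
\int W\dive X=-\Re\int\overline\sigma\,X\cdot\nabla u+O(\rho).
\]
By \eqref{eq:green}, $\nabla u=\nabla v+\nabla h+O(T/\rho)$ in $\frac12B$. By Lemma
\ref{l:basic}, the contribution of $\nabla h$ is $O(\rho)$. Symmetrizing the contribution
of $\nabla v$ in $x$ and $y$, we find
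\begin{equation}\label{eq:gen}
\int_BW\dive X=\frac1{4\pi}\iint_{B\times B}
\Re\big(\overline{\sigma(x)}\sigma(y)\big)\,\kappa_X(x,y)\,dx\,dy+O(QT+\rho).
\end{equation}

First take $X(x)=\chi(x)(x-a)$, where $\chi\in C_c^\infty(\frac12B)$, $\chi=1$ on
$\frac14B$ and $|\nabla\chi|\le C/\rho$. Then $\kappa_X$ and $\dive X$ are bounded, and on
$\frac14B$ they equal $1$ and $2$ respectively. Since
$\int_{B\setminus\frac14B}|\sigma|\le T$, we obtain \eqref{eq:poh}.

Now take the field of Lemma \ref{l:field}. For $x\in B\setminus S$,
\[
\int_B|\sigma(y)|\log_+\frac{d(x)}{|x-y|}\,dy\le C\eta .
\]
Indeed, $|\sigma(y)|\le4\eta\,d(x)^{-2}$ if $|x-y|\le d(x)/2$, and otherwise the logarithm
is at most $\log2$. Hence we may replace $\kappa_X(x,y)$ by $\log(\rho/|x-y|)$ in
\eqref{eq:gen}, with an error $O(Q\eta)$. The number $\int_B\overline\sigma v$ is real by
the symmetry of the kernel, so
\[
4\int_BW\log\frac\rho d=\int_B\overline\sigma\,v+O\Big(Q\eta+\int_BW+\rho\Big).
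\]
On the other hand, \eqref{eq:rep} gives
$\int_BE=\int_B\overline\sigma u=\overline q\,b+\int_B\overline\sigma v+O(Q\eta)$. This
proves \eqref{eq:logpoh}.
\end{proof}

\section{Proof of Theorem \ref{th:quant}}\label{s4}

In this section $\{u_n\}$ is admissible with $\nu_n=\infty$, and we pass to subsequences
without relabelling. A sequence of discs $B_n=B_{\rho_n}(a_n)$, with $a_n\to0$ and
$\rho_n\to0$, is called a \emph{neck sequence} if
\[
\int_{RB_n\setminus R^{-1}B_n}E_n\to0\qquad\text{for every }R>1 .
\]
Such discs are good for large $n$. The identities of Section \ref{s3} leave only two
possible values for their charge.

\begin{lemma}\label{l:dich}
Let $\{B_n\}$ be a neck sequence, let $\ell:=\ell(\rho_n)$, and assume that
$|b|^2\ge\ell/2$. Then
\[
\min\big\{|\sqrt\ell\,q|,\ |\sqrt\ell\,q-b/\sqrt\ell|\big\}\to0 .
\]
\end{lemma}

\begin{proof}
We drop the index $n$. We have $\ell\to+\infty$ and, by Lemma \ref{l:basic},
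$\ell\le2|b|^2\le C\log(1/\rho)$. Hence $\rho\ell\to0$ and $Q\le\eta\le C\ell^{-1/2}$.

Where $|u|^2\ge\ell/2$ we have $|\sigma|\le2E\ell^{-1/2}$ and $W\le CE/\ell$. Together with
\eqref{eq:low}, this gives, for each fixed $R>1$,
\[
\int_BW=O(\ell^{-1}),\qquad\int_{B\setminus\frac14B}W=o(\ell^{-1}),\qquad
\int_{RB\setminus\frac14B}|\sigma|=o(\ell^{-1/2}).
\]
By Lemma \ref{l:basic} applied to $RB$, the part of $T$ coming from $D\setminus RB$ is at
most $CR^{-1}\ell(R\rho)^{-1/2}$. Thus $T=o(\ell^{-1/2})$, and \eqref{eq:poh} becomes
\begin{equation}\label{eq:d1}
8\pi\ell\int_BW=\ell|q|^2+o(1).
\end{equation}

We claim that
\begin{equation}\label{eq:d2}
\int_B|E-8\pi\ell(d)W|\to0 .
\end{equation}
In $B$ we have $\ell(d)\ge\ell$, and \eqref{eq:point} gives $G(|u|)\le Ce^{4\pi\ell(d)}$.
By \eqref{eq:G}, $|u|^2\le(1+o(1))\ell(d)$ uniformly in $B$. Fix $\tau\in(0,1/2)$. On the
set where $|u|^2\ge(1-\tau)\ell(d)$, \eqref{eq:G} gives $E=(8\pi+o(1))|u|^2W$, so the
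integrand in \eqref{eq:d2} is at most $(C\tau+o(1))E$. In the rest of $B$ it is at most
\[
C_\tau\lambda e^{4\pi(1-\tau/2)\ell(d)}\le C_\tau'\,d^{-2}e^{-2\pi\tau\ell(d)} .
\]
Using polar coordinates around the boundedly many points of $S$, we see that the integral
of this function is at most $C_\tau''\int_\ell^\infty e^{-2\pi\tau t}dt=o(1)$. Letting
$\tau\to0$ proves \eqref{eq:d2}.

Since $8\pi\ell(d)=8\pi\ell+4\log(\rho/d)$, formulas \eqref{eq:logpoh}, \eqref{eq:d1} and
\eqref{eq:d2} give $\overline q\,b=\ell|q|^2+o(1)$. This says that the product of the two
numbers in the statement tends to zero.
\end{proof}

Given $a_n\to0$ and $r_n\to0$, the measures $r_n^2E_n(a_n+r_nz)\,dz$ converge weakly, along
a subsequence, to a finite measure $\mu$ on $\R^2$. We call $\mu$ a \emph{blow-up at}
$(a_n,r_n)$. Let $L$ denote the horizontal axis.

\begin{lemma}\label{l:node}
Every blow-up $\mu$ is the sum of finitely many atoms, each of mass at least $\delta_0$,
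and of an absolutely continuous measure $\mu_0$ with $\mu_0(\R^2)\in\{0,1\}$. If $a_n\in L$
and $u_n=0$ on $L$, then $\mu_0=0$.
\end{lemma}

\begin{proof}
Let $Z$ be the finite set of points of mass at least $\delta_0$. By Lemma \ref{l:eps},
$r_n^2P_n(a_n+r_nz)$ is locally bounded in $\R^2\setminus Z$. Hence the restriction
$\mu_0$ of $\mu$ to this set is absolutely continuous.

Let $\ell:=\ell(r_n)$. Small discs near a point of $\R^2\setminus Z$ correspond to good
discs with $\eta\to0$. By \eqref{eq:rep} and the connectedness of $\R^2\setminus Z$, the
oscillation of $u_n(a_n+r_n\cdot)$ tends to zero on compact subsets of $\R^2\setminus Z$.
Using the bound on $P_n$ and \eqref{eq:G}, we may thus assume that
\[
\ell^{-1/2}u_n(a_n+r_nz)\to\beta\quad\text{locally uniformly in }\R^2\setminus Z,
\]
where $\beta\in\C$ is a constant with $|\beta|\le1$. If $|\beta|<1$, the rescaled
densities tend to zero locally uniformly by \eqref{eq:G}, and $\mu_0=0$. This includes the
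last statement of the lemma, where $\beta=0$.

Let $|\beta|=1$. Put $B_n^\infty:=B_{t_nr_n}(a_n)$ and $B_n^z:=B_{r_n/t_n}(a_n+r_nz)$ for
$z\in Z$, and let $U_n:=\overline{B_n^\infty}\setminus\bigcup_{z\in Z}B_n^z$. By a diagonal
argument we can let $t_n\to+\infty$ so slowly that all these discs form neck sequences,
$\log t_n=o(\ell)$, and
\[
\sup_{U_n}|\ell^{-1/2}u_n-\beta|\to0,\qquad\int_{U_n}E_n\to\mu_0(\R^2).
\]
By \eqref{eq:rep}, $b/\sqrt\ell\to\beta$ for each of these discs. By Lemma \ref{l:dich},
their charges, multiplied by $\sqrt\ell$, converge along a subsequence to
$\iota_\infty\beta$ and $\iota_z\beta$, with $\iota_\infty,\iota_z\in\{0,1\}$. Since
$\sqrt\ell\int_{U_n}|\sigma_n|\le C$ by Lemma \ref{l:basic},
\[
\mu_0(\R^2)=\lim_n\int_{U_n}\overline{\sigma_n}u_n
=\lim_n\beta\sqrt\ell\int_{U_n}\overline{\sigma_n}=\iota_\infty-\sum_{z\in Z}\iota_z .
\]
This is a nonnegative integer not larger than $1$.
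\end{proof}

Next we show that $E_n$ has no mass on long annuli between blow-ups.

\begin{lemma}\label{l:neck}
Let $0<\rho_n'\le\rho_n$. Suppose that $\{B_{r_n}(a_n)\}$ is a neck sequence for every
choice of $r_n\in[\rho_n',\rho_n]$. Then
$\int_{B_{\rho_n}(a_n)\setminus B_{\rho_n'}(a_n)}E_n\to0$.
\end{lemma}

\begin{proof}
We parametrize the discs $B_r(a_n)$ by $t=\ell(r)\in[t_-,t_+]$, where
$t_-:=\ell(\rho_n)\to+\infty$ and $t_+:=\ell(\rho_n')$. From the definition of $b$ we get
$db/dt=q$. Since the choice of $r_n$ is arbitrary, all the asymptotic statements below,
including Lemma \ref{l:dich}, hold uniformly in $t$. Let
\[
w(t):=te^{-4\pi t}G(\langle b(t)\rangle).
\]
By Lemmas \ref{l:basic} and \ref{l:good}, $|b|^2\le Ct$ and $\eta(1+|b|)\le C$. By
\eqref{eq:rep} and \eqref{g2}, $G(\langle u_n\rangle)$ is therefore comparable with
$G(\langle b\rangle)$ in $\overline{B_r(a_n)}\setminus B_{r/4}(a_n)$. In this annulus
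$r^2E_n\le Cw(t)$, so it suffices to prove that $\int_{t_-}^{t_+}w\to0$.

Where $|b|^2\le3t/4$, \eqref{eq:G} gives $w(t)\le Ce^{-t}$. Let
$I:=\{t\in[t_-,t_+]:|b|^2>3t/4\}$. For $t\in I$ we also have $r^2E_n\ge cw(t)$ in the
annulus, so $w=o(1)$ on $I$. Moreover, on $I$,
\[
(\log w)'=\frac1t-4\pi+(8\pi+o(1))\Re(\overline q\,b).
\]
By Lemma \ref{l:dich}, either $\overline q\,b=o(1)$ or $\overline q\,b=|b|^2/t+o(1)$. In
the first case $(\log w)'=-4\pi+o(1)$, and in the second case $(\log w)'\ge2\pi-o(1)$.
Hence, on each component of $I$, either $(\log w)'\le-1$ throughout or $(\log w)'\ge1$
throughout. We compare $w(t)$ with its value at the left or at the right endpoint of the
component, respectively. That endpoint is one of $t_\pm$ or lies outside $I$. We obtain
\[
w(t)\le Ce^{-t}+o(1)\big(e^{-(t-t_-)}+e^{-(t_+-t)}\big)\qquad\text{on }[t_-,t_+],
\]
and the lemma follows by integration.
\end{proof}

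\begin{proposition}\label{p:int}
Let $\{B_{\rho_n}(a_n)\}$ be a neck sequence with $\int_{B_{\rho_n}(a_n)}E_n\to m$. Then
$m$ is an integer. If $u_n$ is odd and $K_n$ is even with respect to $L$, and $a_n\in L$,
then $m$ is even.
\end{proposition}

\begin{proof}
We call $m$ the mass of the sequence, and we argue by induction on the least integer $j$
with $m\le j\delta_0/2$. The case $m=0$ is trivial. Let $m>0$ and
$m':=m-\frac12\min\{m,\delta_0\}$. Let $B_{r_n}(a_n')$ be a disc of least radius among
those whose intersection with $B_{\rho_n}(a_n)$ carries energy $m'$. By the definition of
a neck sequence, $r_n+|a_n'-a_n|=o(\rho_n)$. Hence $\{B_{\rho_n}(a_n')\}$ is also a neck
sequence of mass $m$. Let $\mu$ be a blow-up at $(a_n',r_n)$. By the minimality of $r_n$,
its atoms have mass at most $m'$.

If $r_n\ll s_n\ll\rho_n$, any blow-up at $(a_n',s_n)$ has mass at most $m-m'<\delta_0$
outside the origin. By Lemma \ref{l:node}, it has no mass there at all. Choose
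$t_n\to+\infty$ so slowly that $t_nr_n=o(\rho_n)$ and
$\int_{B_{t_nr_n}(a_n')}E_n\to\mu(\R^2)$. Then Lemma \ref{l:neck} applies to the interval
$[t_nr_n,\rho_n]$ and gives
\[
m=\mu(\R^2)=\mu_0(\R^2)+\sum_{z}\mu(\{z\}).
\]
By Lemma \ref{l:node} we have $m\ge\delta_0$, so that $m'=m-\delta_0/2$. Each number
$\mu(\{z\})$ is the mass of a neck sequence, namely of $\{B_{r_n/t_n'}(a_n'+r_nz)\}$ with
$t_n'\to+\infty$ slowly. By induction it is an integer, and hence so is $m$.

In the symmetric case we repeat the argument, minimizing only among discs centred on $L$.
Then $\mu$ is symmetric and $\mu_0=0$. The atoms outside $L$ come in pairs and have integer
mass by the first part. The atoms on $L$ have mass at most $m'$, which is even by
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quant}]
We may assume that $u_n\to u$ weakly in $H^1_\loc(\overline\Omega)$ and a.e., and that
the measures $\lambda_nf(|u_n|^2)|u_n|^2dx$ converge weakly to a measure $\mu$ on
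$\overline\Omega$. The functions $\lambda_nf(|u_n|^2)u_n$ are locally equi-integrable, so
$u$ solves \eqref{eq:lambda} by Vitali's theorem.

We now use the charts of Lemma \ref{l:chart}. By Lemma \ref{l:eps}, there is a locally
finite set $Z$ of atoms of $\mu$ outside which the right-hand side of the equation is
locally bounded. By elliptic regularity $u_n\to u$ locally uniformly there. Thus
\[
\mu=\lambda f(|u|^2)|u|^2dx+\sum_{z\in Z}k_z\delta_z,\qquad k_z>0 .
\]
In the chart centred at $z\in Z$, the discs $B_{\rho_n}(0)$ form a neck sequence if
$\rho_n\to0$ slowly. Its mass is $k_z$ if $z\in\Omega$ and $2k_z$ if $z\in\partial\Omega$.
By Proposition \ref{p:int}, $k_z$ is an integer in both cases. Finally, for
$\varphi\in C_c^\infty(\R^2,\R)$,
\[
\int_\Omega\varphi|\nabla_Au_n|^2=\int_\Omega\varphi\lambda_nf(|u_n|^2)|u_n|^2
-\int_\Omega\varphi V|u_n|^2-\Re\int_\Omega\overline{u_n}\,\nabla u_n\cdot\nabla\varphi .
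\]
The same identity holds for $u$, and the last two terms pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{th:comp}}\label{s5}

We prove a stronger statement, which is uniform with respect to the truncation.

\begin{proposition}\label{p:bound}
Assume \eqref{f1}--\eqref{f3}. Every admissible sequence with $\lambda_n=1$ and arbitrary
$\nu_n\in[s_0,\infty]$ is bounded in $L^\infty(B_{1/4}(0))$.
\end{proposition}

\begin{proof}
Suppose by contradiction that $|u_n(a_n)|\to+\infty$ with $|a_n|\le1/4$. We may assume
that $u_n\to u$ weakly in $H^1(D)$ and a.e. We proceed in two steps.

Step 1. Choice of a disc.

The functions $\sigma_n$ are equi-integrable, because $\int_D|\sigma_n||u_n|\le C$. By
\eqref{g1} and Vitali's theorem, $(|\sigma_n|-Ce^{5\pi|u|^2})_+\to0$ in $L^1(D)$. Since
$e^{5\pi|u|^2}\in L^2(D)$, the functions $Q_n(r):=\int_{B_r(a_n)}|\sigma_n|$ satisfy
\begin{equation}\label{eq:lin}
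Q_n(r)\le C_0r+o(1)\qquad\text{uniformly for }0<r\le2 .
\end{equation}
By the last inequality in \eqref{eq:fub}, for large $n$ there is $r\in(0,2]$ with
$Q_n(r)\ge2C_0\sqrt r$. Let $r_n$ be the largest such $r$. Then $r_n\to0$ by
\eqref{eq:lin}, and $Q_n(r)\le2C_0\sqrt r$ for all $r\ge r_n$.

The annuli $3B\setminus\frac1{16}B$ associated with the radii $48^jr_n$, $j\ge0$, are
disjoint. Hence there is a good disc $B=B_\rho(a_n)$ with $r_n\le\rho\le Cr_n$. From now
on we drop the index $n$. By \eqref{eq:fub} and Lemma \ref{l:good},
\begin{equation}\label{eq:sizes}
\rho\to0,\qquad c\sqrt\rho\le Q\le C\sqrt\rho,\qquad T\le C\sqrt\rho,\qquad|b|+\eta\le C .
\end{equation}

Step 2. Conclusion.

By \eqref{eq:rep} and \eqref{eq:sizes}, $u$ is bounded in $B\setminus\frac14B$. Then
\eqref{eq:poh} gives $\int_BW\le C\rho$. Since $\rho\log(1/\rho)=o(Q)$, identity
\eqref{eq:logpoh} yields
\[
4\int_BW\log\frac1d\le\int_BE+CQ .
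\]
By \eqref{eq:point}, $2\log G_\nu(\langle u\rangle)\le4\log(1/d)+C$ in $B$. Therefore
\begin{equation}\label{eq:final}
\int_B\big(2W\log G_\nu(\langle u\rangle)-E\big)\le C_2Q .
\end{equation}
Choose $s_1\ge s_0$ such that $\omega\ge C_2+1$ on $[s_1,+\infty)$. By \eqref{g3}, the
integrand in \eqref{eq:final} is at least $(C_2+1)|\sigma|$ where $|u|\ge s_1$. Where
$|u|<s_1$, both the integrand and $\sigma$ are bounded. Hence
$(C_2+1)Q-C\rho^2\le C_2Q$, that is, $Q\le C\rho^2$. This contradicts \eqref{eq:sizes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
The bound in $L^\infty_\loc(\overline\Omega)$ follows from Lemma \ref{l:chart} and
Proposition \ref{p:bound}. The equation then gives a bound in
$W^{2,2}_\loc(\overline\Omega)$, and Rellich's theorem gives the compactness.
\end{proof}

\section{Proof of Theorem \ref{th:mult}}\label{s6}

The hypotheses are preserved when we pass from \eqref{eq:main} to \eqref{eq:lambda}, so
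we work with \eqref{eq:lambda} and a fixed $\lambda>0$. Choose $c_0\ge0$ with
$V+c_0\ge1$. Let $H$ be the real Hilbert space obtained by completing
$C_c^\infty(\Omega,\C)$ with respect to
\[
\|u\|^2:=\int_\Omega\big(|\nabla_Au|^2+(V+c_0)|u|^2\big)dx .
\]
If $A=0$, we use real-valued functions instead. By the diamagnetic inequality
$|\nabla|u||\le|\nabla_Au|$, and by $(V)$ if $\Omega=\R^2$, the space $H$ is compactly
embedded in $L^p(\Omega)$ for $2\le p<\infty$.

We first make the bound of Section \ref{s5} global. The use of a local translation
identity at infinity follows an idea of Cerami, Devillanova and Solimini \cite{CDS}.

\begin{lemma}\label{l:global}
Let $u_n$ solve \eqref{eq:mod} with $\nu=\nu_n\in[s_0,\infty]$. If $\{u_n\}$ is bounded in
$H$, then it is bounded in $L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:chart} and Proposition \ref{p:bound}, we only have to exclude that
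$\Omega=\R^2$ and $|u_n(x_n)|\to+\infty$ with $\varrho_n:=|x_n|\to+\infty$.

By Kato's inequality \cite{Ka} and \eqref{g1}, $-\Delta|u_n|\le Ce^{5\pi|u_n|^2}$. If the
norm of $|u_n|$ in $H^1(B_1(x))$ is below a suitable constant, the right-hand side is
bounded in $L^2(B_1(x))$, and so $|u_n(x)|\le C_3$. Hence the set $\{|u_n|>C_3\}$ is
covered by a bounded number of discs of radius $2$. We can therefore find an annulus
$\mathcal A_n\subset B_{\delta\varrho_n/4}(x_n)\setminus B_1(x_n)$, centred at $x_n$ and
of width $c\varrho_n$, on which $|u_n|\le C_3$. For large $n$ we have $V\ge8$ and
$\lambda G'_{\nu_n}(|u_n|)\le V|u_n|/2$ in $\mathcal A_n$.

Let $\psi:=e^{\dist(\cdot,\R^2\setminus\mathcal A_n)}-1$, so that
$|\nabla\psi|^2\le2\psi^2+2$. Testing the equation with $\psi^2u_n$, we get
\[
\int\Big(|\nabla_A(\psi u_n)|^2+\frac V4\psi^2|u_n|^2\Big)\le2|u_n|_2^2\le C .
\]
If $\mathcal A_n'$ is the annulus of width $1$ in the middle of $\mathcal A_n$, it follows
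that
\begin{equation}\label{eq:agmon}
\int_{\mathcal A_n'}\big(|\nabla_Au_n|^2+V|u_n|^2\big)\le Ce^{-c\varrho_n}.
\end{equation}

Let $\chi\ge0$ be a smooth cut-off function, equal to $1$ on the disc enclosed by
$\mathcal A_n'$, whose gradient is bounded and supported in $\mathcal A_n'$. Let
$\xi:=x_n/\varrho_n$ and $j_n:=\Im(\overline{u_n}(\nabla-iA)u_n)$, and let $b_\infty$ be the
value of $\curl A$ near infinity. We test the equation with
$\chi\,\xi\cdot(\nabla-iA)u_n$. The commutator of the two covariant derivatives is
$-ib_\infty$ on the support of $\chi$, and all the terms containing $\nabla\chi$ are
controlled by \eqref{eq:agmon}. We obtain
\[
\frac12\Big|\int\chi\,(\xi\cdot\nabla V)|u_n|^2\Big|
\le|b_\infty|\Big|\int\chi j_n\Big|+Ce^{-c\varrho_n}.
\]
The equation implies $\dive j_n=0$, so
$\int\chi j_n=-\int(j_n\cdot\nabla\chi)(x-x_n)=O(\varrho_ne^{-c\varrho_n})$. On the
support of $\chi$ we have $|\xi-x/|x||\le\delta/2$, and $(V)$ gives
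$\xi\cdot\nabla V\ge c\varrho_n^{-M}$ there. Since also $V\le C\varrho_n^M$ there, we
conclude that $Vu_n\to0$ in $L^2(B_1(x_n))$.

After a change of gauge, $A$ is bounded in $C^1(B_1(x_n))$ uniformly in $n$. Then
$\{u_n(x_n+\cdot)\}$ is admissible with $\lambda_n=1$. By Proposition \ref{p:bound},
$u_n(x_n)$ is bounded, which is a contradiction.
\end{proof}

The solutions of \eqref{eq:mod} in $H$ are the critical points of
\[
J_\nu(u):=\frac12\int_\Omega\big(|\nabla_Au|^2+V|u|^2\big)dx-\lambda\int_\Omega G_\nu(|u|)\,dx .
\]
By the Trudinger--Moser inequality, $J_\nu$ is an even functional of class $C^2$. For
$\nu<\infty$ we have $G_\nu'(s)\le C_\nu se^{C_\nu s}$, so $\nabla J_\nu$ is a compact
perturbation of the identity. We claim that, uniformly in $\nu\in[s_0,\infty]$,
\begin{equation}\label{eq:AR}
J_\nu(u)-\tfrac14J_\nu'(u)[u]\ge\tfrac18\|u\|^2-C .
\end{equation}
Indeed, the left-hand side equals $\frac14\|u\|^2+\int_\Omega\Psi_\nu(|u|)$, where
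$\Psi_\nu(s)=\lambda(\frac14sG_\nu'(s)-G_\nu(s))-\frac14c_0s^2$. By \eqref{g1} and
\eqref{g2}, there is $s_2$ independent of $\nu$ such that $\Psi_\nu(s)\ge0$ for
$s\ge s_2$ and $\Psi_\nu(s)\ge-Cs^2$ for $s\le s_2$. This proves \eqref{eq:AR} for bounded
$\Omega$. For $\Omega=\R^2$ we also use, with $R$ large,
\[
\int_{\{|u|\le s_2\}}|u|^2\le\pi R^2s_2^2+\|u\|^2\Big/\inf_{|x|\ge R}V .
\]

We need the following Morse index estimate for the symmetric mountain pass theorem, due to
Tanaka \cite[Theorem B]{Ta}; see also Bahri and Lions \cite{BL}.

\begin{proposition}[\cite{Ta}]\label{p:tanaka}
Let $H$ be a separable infinite-dimensional real Hilbert space, and let $H_j$ be the span
of the first $j$ vectors of an orthonormal basis. Let $I\in C^2(H,\R)$ be even, with
$I(0)=0$. Assume that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nabla I$ is a compact perturbation of the identity;
\item $I(u)\to-\infty$ as $\|u\|\to+\infty$ in each finite-dimensional subspace;
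\item $I$ and each $I|_{H_j}$ satisfy the Palais--Smale condition for sequences along which
$I$ is bounded above, and every sequence $u_k\in H_k$ with $I(u_k)$ bounded above and
$\|(I|_{H_k})'(u_k)\|\to0$ is relatively compact.
\end{enumerate}
Then for each $j$ there is a critical point $u$ of $I$ such that $I(u)\le\sup_{H_j}I$ and
$I''(u)$ is nonpositive on a subspace of dimension $j$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:mult}]
For $\nu<\infty$, the functional $J_\nu$ satisfies the assumptions of Proposition
\ref{p:tanaka}. Condition (ii) holds because $G_\nu(s)/s^2\to+\infty$, and (iii) follows
from \eqref{eq:AR} and (i). Fix $j$. We obtain critical points $u_{j,\nu}$ of $J_\nu$ with
\[
J_\nu(u_{j,\nu})\le\sup_{H_j}J_\nu\le\sup_{H_j}J_{s_0}<+\infty,
\]
at which $J_\nu''$ is nonpositive on a subspace of dimension $j$. By \eqref{eq:AR} and
Lemma \ref{l:global}, $|u_{j,\nu}|_\infty$ is bounded independently of $\nu$. Choose $\nu$
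larger than this bound and put $u_j:=u_{j,\nu}$. Then $u_j$ solves \eqref{eq:lambda}, and
$J_\infty''(u_j)=J_\nu''(u_j)$.

Suppose that $J_\infty(u_j)$ is bounded above along a subsequence. By \eqref{eq:AR} and
Lemma \ref{l:global}, this subsequence is bounded in $L^\infty(\Omega)$. Hence
\[
J_\infty''(u_j)[v,v]\ge\|v\|^2-C|v|_2^2\qquad\text{for all }v\in H,
\]
with $C$ independent of $j$. Since $H$ is compactly embedded in $L^2(\Omega)$, the
subspaces on which the right-hand side is nonpositive have bounded dimension. This is a
contradiction for large $j$. Thus $J_\infty(u_j)\to+\infty$.
\end{proof}

\end{document}
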